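\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[headings]{fullpage}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cCB}{\mathcal{CB}^c}
\newcommand{\YD}{\mathcal{YD}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}

\title[Duality for Yetter--Drinfeld C$^*$-algebras]{A short proof of the categorical duality for Yetter--Drinfeld C$^*$-algebras}
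\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Hataishi and Yamashita proved that unital Yetter--Drinfeld C$^*$-algebras over a reduced compact quantum group $G$ are dual to $\Rep(G)$-bimodule categories with a central generator.
We give a short proof of their theorem.
It identifies the extra structure on each side with the same family of $G$-equivariant homomorphisms $B \to \End(H_U) \otimes B$.
\end{abstract}

\maketitle

\section{Introduction}

Woronowicz's Tannaka--Krein theorem~\cite{Wor88} recovers a compact quantum group $G$ from the C$^*$-tensor category $\Rep(G)$ and its forgetful functor to Hilbert spaces.
Actions of $G$ admit a similar description.
After work of Ostrik~\cite{Ost03} in the algebraic setting and of Pinzari and Roberts~\cite{PR08} on ergodic actions, De Commer and Yamashita~\cite{DY13} and Neshveyev~\cite{Nes14} identified unital $G$-C$^*$-algebras with $\Rep(G)$-module categories having a chosen generator.

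A Yetter--Drinfeld algebra carries in addition a compatible action of the discrete dual of $G$, and the two actions combine to one of the Drinfeld double~\cite{NV10}.
For braided-commutative algebras, Neshveyev and Yamashita~\cite{NY14} showed that the second action amounts to a tensor product on the module category.
Freslon, Taipe and Wang~\cite{FTW23} characterized Yetter--Drinfeld structures on ergodic actions through weak tensor functors.
The general case is due to Hataishi and Yamashita~\cite{HY25}: the second action amounts to a left module structure for which the generator is central.
Their theorem has been applied to injective envelopes and boundaries~\cite{HY22} and to factorization homology~\cite{Hat25}.

The proof in~\cite{HY25} treats the two directions separately.
In one direction it forms balanced tensor products of equivariant bimodules and verifies their coherence.
In the other it defines an action of the Hopf algebra $\cO(G)$ by an explicit formula on a cover of the reconstructed algebra, and checks in five lemmas that this action is well defined and satisfies the axioms.
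Further computations show that the constructions are mutually inverse and deal with morphisms.
We prove the same theorem without these steps.

\medskip
The paper is arranged as follows.

Section~\ref{sec:prelim} fixes conventions and recalls the duality for $G$-actions.
Beyond basic facts on compact quantum groups and their actions, we quote only that a module category with a generator comes from a $G$-C$^*$-algebra (Theorem~\ref{thm:G-duality}).
This result says nothing about Yetter--Drinfeld structures, and it is also the starting point of~\cite{HY25}.

In Section~\ref{sec:bimod} we encode a bimodule category with central generator $m$ by maps
\[
  \Sigma_U \colon \cM(mV, mW) \to \cM(mUV, mUW) \quad (U, V, W \in \Rep(G)).
\]
This is a formal step.
Its idea is the trivialization of the central structure in~\cite[Section~3.1]{HY25}.

Section~\ref{sec:duality} contains the proof of the theorem, which rests on one observation.
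If $(\cM, m)$ corresponds to the $G$-C$^*$-algebra $B$, then $(\cM, mU)$ corresponds to the matrix algebra $\End(H_U) \otimes B$, and $\Sigma_U$ is a functor of pointed \emph{right} module categories from the first to the second.
Such a functor is the same thing as a unital equivariant $*$-homomorphism
\[
  \pi_U \colon B \to \End(H_U) \otimes B.
\]
Write $u_{ij} \rhd a$ for the entries of $\pi_U(a)$.
The axioms of a module $*$-algebra then say that $\pi_U$ is a unital $*$-homomorphism, and the Yetter--Drinfeld condition says that it is equivariant.
So these axioms hold automatically, and since each step is a bijection, both directions are obtained at once.

The homomorphisms $\pi_U$ themselves are not new.
They are built from a given Yetter--Drinfeld structure in~\cite[Proposition~1.3]{NY14} and~\cite[Proposition~4.3]{HY25}.
The passage from module functors to homomorphisms goes back to~\cite[Section~7]{DY13}.
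Our contribution is to apply that passage to the left action itself.

\section{Preliminaries}\label{sec:prelim}

\subsection{\texorpdfstring{C$^*$}{C*}-tensor categories}

Our reference is~\cite{NT13}.
Let $\cC$ be a strict rigid C$^*$-tensor category with unit $\un$.
Tensor products and module actions are written by juxtaposition on objects and by $\otimes$ on morphisms.
As in~\cite{HY25}, we suppress the associativity and unit constraints of module and bimodule categories, which the coherence theorem allows.
C$^*$-categories have finite direct sums and, except for the framed categories defined next, subobjects.
An object $m$ of a right module category is a \emph{generator} if every object embeds isometrically into some $mV$.

\begin{definition}
A \emph{framed category} is a strict right C$^*$-$\cC$-module category $\cE$ whose objects are those of $\cC$, the action on objects being the tensor product.
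For $s \in \cC(U, U')$ we denote $\id_\un \otimes s \in \cE(U, U')$ again by $s$.
A \emph{strict functor} between framed categories is a linear $*$-functor $\Phi$ that is the identity on objects and satisfies $\Phi(T \otimes s) = \Phi(T) \otimes s$ for all morphisms $T$ of $\cE$ and $s$ of $\cC$.
In particular $\Phi(s) = s$.
\end{definition}

A right module category $\cM$ with generator $m$ gives a framed category $\cE_\cM$.
A framed category $\cE$ and an object $U \in \cC$ give another framed category $\cE^U$.
They are defined by
\[
  \cE_\cM(V, W) = \cM(mV, mW), \qquad \cE^U(V, W) = \cE(UV, UW).
\]
Every framed category is of the form $\cE_\cM$: take for $\cM$ its idempotent completion and put $m = \un$.

\subsection{Quantum groups}

Throughout, $G$ is a compact quantum group whose Haar state $h$ is faithful on $C(G)$.
We write $\cO(G)$ for the Hopf $*$-algebra of matrix coefficients and $\Rep(G)$ for the category of finite dimensional unitary representations.
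A representation $U$ on $H_U$ is regarded as a matrix $(u_{ij})$ with respect to an orthonormal basis, so that
\[
  \Delta(u_{ij}) = \sum_k u_{ik} \otimes u_{kj}, \qquad \varepsilon(u_{ij}) = \delta_{ij}, \qquad S(u_{ij}) = u_{ji}^*.
\]
Tensor products carry the product bases, and $(UV)_{ik,jl} = u_{ij} v_{kl}$.
\emph{A linear map applied to a matrix is always applied to each entry.}

Choose representatives $(U_\gamma)_{\gamma \in \Irr(G)}$ of the irreducible representations.
Their coefficients form a basis of $\cO(G)$, and every representation is a direct sum of copies of them.
Hence, for a vector space $Z$, the formula $z_U = \lambda(U)$ is a bijection between linear maps $\lambda \colon \cO(G) \to Z$ and families $z_U \in \End(H_U) \otimes Z$ such that
\begin{equation}\label{eq:PW}
  s z_U = z_{U'} s \quad \text{for all intertwiners } s \colon U \to U'.
\end{equation}

\subsection{Quantum group actions}

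A \emph{unital $G$-C$^*$-algebra} is a unital C$^*$-algebra $B$ with an injective unital $*$-homomorphism $\alpha \colon B \to C(G) \otimes B$ such that $(\Delta \otimes \id)\alpha = (\id \otimes \alpha)\alpha$ and $(C(G) \otimes 1)\alpha(B)$ has dense span.
The elements $a$ for which $\alpha(a)$ lies in the algebraic tensor product of $\cO(G)$ and $B$ form the \emph{regular subalgebra} $\cB$.
It is dense in $B$ and is an $\cO(G)$-comodule $*$-algebra.
We write $\alpha(a) = a_{(1)} \otimes a_{(2)}$ for $a \in \cB$.

A \emph{Yetter--Drinfeld structure} on $B$ is a bilinear map $\rhd \colon \cO(G) \times \cB \to \cB$ such that
\begin{gather}
  1 \rhd a = a, \qquad (xy) \rhd a = x \rhd (y \rhd a), \label{eq:YD1} \\
  x \rhd 1 = \varepsilon(x) 1, \qquad x \rhd (ab) = (x_{(1)} \rhd a)(x_{(2)} \rhd b), \qquad x \rhd a^* = (S(x)^* \rhd a)^*, \label{eq:YD2} \\
  \alpha(x \rhd a) = x_{(1)} a_{(1)} S(x_{(3)}) \otimes (x_{(2)} \rhd a_{(2)}). \label{eq:YD3}
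\end{gather}
See~\cite[Section~1.5]{NY14} for the relation to actions of the Drinfeld double.
Let $\YD(G)$ be the category of unital $G$-C$^*$-algebras with such a structure.
Its morphisms are the unital $G$-equivariant $*$-homomorphisms that are $\cO(G)$-linear on the regular subalgebras.

Regard $C(G)$ and $B$ as commuting subalgebras of $C(G) \otimes B$, and put
\begin{equation}\label{eq:EB}
  \cE_B(V, W) = \{ T \in \Hom(H_V, H_W) \otimes B \mid \alpha(T) = W T V^* \}.
\end{equation}
With the product and adjoint of matrices, and with the Kronecker product $T \otimes s$, these spaces form a framed category over $\Rep(G)$.
The entries of its morphisms lie in $\cB$.
Conversely, the decomposition of $\cB$ into spectral subspaces~\cite[Section~1]{Nes14} is the linear isomorphism
\begin{equation}\label{eq:spectral}
  \bigoplus_{\gamma \in \Irr(G)} \bar H_{U_\gamma} \otimes \cE_B(\un, U_\gamma) \to \cB, \qquad \bar e_k \otimes T \mapsto T_k,
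\end{equation}
where $(e_k)_k$ is the basis of $H_{U_\gamma}$.
In particular, the entries of morphisms span $\cB$.

The following is the existence part of the duality for $G$-actions~\cite[Theorem~6.4]{DY13},~\cite[Theorem~3.3]{Nes14}, in the concrete form given in~\cite[Sections~1.3 and~1.4]{NY14}.

\begin{theorem}\label{thm:G-duality}
For every right C$^*$-$\Rep(G)$-module category $\cM$ with a generator, there are a unital $G$-C$^*$-algebra $B_\cM$ and an invertible strict functor $\cE_\cM \to \cE_{B_\cM}$.
\end{theorem}

The part of that duality concerning morphisms is also known~\cite[Theorem~1.1]{NY14}.
We include a proof because our argument depends on its exact form.

\begin{lemma}\label{lem:morphisms}
Let $B$ and $B'$ be unital $G$-C$^*$-algebras.
The formula $f_\#(T) = f(T)$ gives a bijection $f \mapsto f_\#$ from the unital equivariant $*$-homomorphisms $\cB \to \cB'$ onto the strict functors $\cE_B \to \cE_{B'}$.
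Each such $f$ extends to an equivariant $*$-homomorphism $B \to B'$.
\end{lemma}

\begin{proof}
Clearly $f_\#$ is a strict functor.
Let $\Phi$ be any strict functor.
By~\eqref{eq:spectral}, there is a unique linear map $f \colon \cB \to \cB'$ such that $\Phi(T) = f(T)$ for all $\gamma$ and $T \in \cE_B(\un, U_\gamma)$.
Both sides of this equality commute with $T \mapsto T \otimes \id$ and with composition with intertwiners.
Decomposing $V$ into irreducibles, we see that it holds for $T \in \cE_B(\un, V)$.
It then holds for $T \in \cE_B(V, W)$, because a solution $(R, \bar R)$ of the conjugate equations for $V$ gives
\[
  T = (\id_W \otimes R^*)(T' \otimes \id_V), \qquad T' = (T \otimes \id_{\bar V}) \bar R \in \cE_B(\un, W \bar V).
\]
Since $\Phi$ preserves identities and adjoints, $f$ is unital and $*$-preserving.
For $T \in \cE_B(\un, V)$ and $T' \in \cE_B(\un, W)$, the entries of $(T \otimes \id_W) T'$ are the products $T_k T'_l$, so $f$ is multiplicative.
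Finally $\alpha'(f(T)) = V f(T) = (\id \otimes f)\alpha(T)$, so $f$ is equivariant.

For the last claim, consider the conditional expectations $P = (h \otimes \id)\alpha$ and $P' = (h \otimes \id)\alpha'$ onto the fixed point algebras.
They are faithful, and $P' f = f P$ on $\cB$.
The map $f$ is contractive on the C$^*$-algebra $B^G \subset \cB$.
If $a_n \to 0$ in $\cB$ and $f(a_n) \to b$, then $P'(b^* b) = \lim f(P(a_n^* a_n)) = 0$, so $b = 0$.
Thus the closure of the graph of $f$ is a C$^*$-subalgebra of $B \oplus B'$ whose projection to $B$ is injective, hence isometric.
So $f$ is contractive and extends by continuity.
\end{proof}

\section{Centrally pointed bimodule categories}\label{sec:bimod}

In this section $\cC$ is arbitrary.
The first two definitions are those of~\cite[Section~3]{HY25}.

\begin{definition}
A \emph{centrally pointed bimodule category} is a C$^*$-$\cC$-bimodule category $\cM$ with an object $m$ and unitaries $\sigma_U \colon Um \to mU$, natural in $U \in \cC$, such that
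\begin{equation}\label{eq:braid}
  \sigma_{UV} = (\sigma_U \otimes \id_V)(\id_U \otimes \sigma_V).
\end{equation}
It is \emph{cyclic} if $m$ generates $\cM$ as a bimodule category.
Since $UmV \cong mUV$, this is the same as being a generator for the right action.
\end{definition}

\begin{definition}
A \emph{central functor} $(\cM, m, \sigma) \to (\cM', m', \sigma')$ is a linear $*$-functor $F$ with a unitary $F_0 \colon m' \to F(m)$ and natural unitaries $F^r_{X,U} \colon F(X)U \to F(XU)$ and $F^\ell_{U,X} \colon UF(X) \to F(UX)$.
These are identities for $U = \un$ and satisfy
\begin{align}
  F^r_{X,UV} &= F^r_{XU,V} (F^r_{X,U} \otimes \id_V), \label{eq:F1} \\
  F^\ell_{UV,X} &= F^\ell_{U,VX} (\id_U \otimes F^\ell_{V,X}), \label{eq:F2} \\
  F^r_{UX,V} (F^\ell_{U,X} \otimes \id_V) &= F^\ell_{U,XV} (\id_U \otimes F^r_{X,V}), \label{eq:F3} \\
  F(\sigma_U) F^\ell_{U,m} (\id_U \otimes F_0) &= F^r_{m,U} (F_0 \otimes \id_U) \sigma'_U. \label{eq:F4}
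\end{align}
A \emph{transformation} of central functors is a natural transformation $\theta \colon F \to K$ such that
\[
  \theta_m F_0 = K_0, \qquad \theta_{XU} F^r_{X,U} = K^r_{X,U} (\theta_X \otimes \id_U), \qquad \theta_{UX} F^\ell_{U,X} = K^\ell_{U,X} (\id_U \otimes \theta_X).
\]
We write $F \cong K$ if there is an invertible one.
\end{definition}

Let $\cCB(\cC)$ be the category of cyclic centrally pointed bimodule categories, with isomorphism classes of central functors as morphisms.
Passing to classes is what the second assertion of~\cite[Theorem~4.2]{HY25} prescribes.

\subsection{Left structures on framed categories}

\begin{definition}
A \emph{left structure} on a framed category $\cE$ is a family of strict functors $\Sigma_U \colon \cE \to \cE^U$, $U \in \cC$, such that for $T \in \cE(V, W)$ and $s \in \cC(U, U')$,
\begin{gather}
  (s \otimes \id_W) \Sigma_U(T) = \Sigma_{U'}(T) (s \otimes \id_V), \label{eq:L1} \\
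  \Sigma_\un(T) = T, \qquad \Sigma_{UU'}(T) = \Sigma_U(\Sigma_{U'}(T)). \label{eq:L2}
\end{gather}
The pairs $(\cE, \Sigma)$ form a category $\cL(\cC)$, whose morphisms are the strict functors commuting with all $\Sigma_U$.
\end{definition}

Given $(\cE, \Sigma)$, let $s \otimes T$ denote either side of~\eqref{eq:L1}.
This is a $*$-bifunctor by~\eqref{eq:L1}.
It is a strict left action by~\eqref{eq:L2} and the identity $\Sigma_U(s) = \id_U \otimes s$.
It commutes with the right action because each $\Sigma_U$ is strict.
So $\cE$ is a centrally pointed bimodule category, possibly without subobjects, with $m = \un$ and $\sigma = \id$.
The morphisms of $\cL(\cC)$ become central functors whose structure maps are identities.

Conversely, for $(\cM, m, \sigma)$ in $\cCB(\cC)$, put
\begin{equation}\label{eq:Sigma}
  \Sigma_U(T) = (\sigma_U \otimes \id_W)(\id_U \otimes T)(\sigma_U^* \otimes \id_V) \quad (T \in \cM(mV, mW)).
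\end{equation}
This is a left structure on $\cE_\cM$.
Indeed, $\Sigma_U$ is strict because the two actions commute, \eqref{eq:L1} follows from naturality of $\sigma$, and~\eqref{eq:L2} follows from~\eqref{eq:braid}.
We also have a fully faithful central functor
\[
  J \colon \cE_\cM \to \cM, \qquad J(V) = mV, \quad J(T) = T, \quad J_0 = \id, \quad J^r = \id, \quad J^\ell_{U,V} = \sigma_U \otimes \id_V.
\]
Here $J^\ell$ is natural by~\eqref{eq:Sigma} and naturality of $\sigma$, axiom~\eqref{eq:F2} is~\eqref{eq:braid}, and the other axioms are immediate.
For a second category $\cM'$ we write $\Sigma'$ and $J'$.

\begin{lemma}\label{lem:normal-form}
Let $(\cE, \Sigma) \in \cL(\cC)$ and $\cM' \in \cCB(\cC)$.
For each central functor $K \colon \cE \to \cM'$ there is exactly one morphism $\Phi \colon \cE \to \cE_{\cM'}$ in $\cL(\cC)$ with $J' \Phi \cong K$.
\end{lemma}

\begin{proof}
Suppose $\eta \colon J' \Phi \to K$ is a transformation.
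Compatibility with $K_0$ and $K^r$, and then naturality, force
\begin{equation}\label{eq:eta}
  \eta_V = K^r_{\un,V} (K_0 \otimes \id_V), \qquad \Phi(T) = \eta_W^* K(T) \eta_V \quad (T \in \cE(V, W)).
\end{equation}
This proves uniqueness.

For existence, define unitaries $\eta_V \colon m'V \to K(V)$ by~\eqref{eq:eta} and transport $K$ with its structure maps along them.
We may thus assume that $K(V) = m'V$, $K_0 = \id$ and $K^r_{\un,V} = \id$.
Now~\eqref{eq:F1} with $X = \un$ gives $K^r = \id$.
Then~\eqref{eq:F4} gives $K^\ell_{U,\un} = \sigma'_U$, and~\eqref{eq:F3} with $X = \un$ gives $K^\ell_{U,V} = \sigma'_U \otimes \id_V$.
Put $\Phi(T) = K(T)$.
Naturality of $K^r$ says that $\Phi$ is strict, and naturality of $K^\ell$ gives $\Phi \Sigma_U = \Sigma'_U \Phi$.
So $\Phi$ is a morphism in $\cL(\cC)$ and $K = J' \Phi$.
\end{proof}

For a central functor $F \colon \cM \to \cM'$, let $\Phi_F$ be the unique morphism with $J' \Phi_F \cong FJ$.
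By uniqueness, $F \mapsto \Phi_F$ respects identities and composition.

\begin{proposition}\label{prop:trivialization}
We have $\Phi_F = \Phi_{F'}$ if and only if $F \cong F'$.
The resulting functor $\cCB(\cC) \to \cL(\cC)$, $\cM \mapsto (\cE_\cM, \Sigma)$, is an equivalence.
\end{proposition}

\begin{proof}
Every $(\cE, \Sigma)$ arises from its idempotent completion, on which $\cC$ acts by $U(V, p) = (UV, \Sigma_U(p))$ and $(V, p)U = (VU, p \otimes \id_U)$, with $m = (\un, \id)$ and $\sigma = \id$.
By Lemma~\ref{lem:normal-form}, it remains to see that $F \mapsto FJ$ is a bijection from isomorphism classes of central functors $\cM \to \cM'$ to those of central functors $\cE_\cM \to \cM'$.
This is the universal property of the idempotent completion, and we recall the argument.

Choose isometries $j_X \colon X \to J(V_X)$ for $X \in \cM$.
For any $*$-functors $F$ and $F'$ on $\cM$, a natural transformation $\theta \colon FJ \to F'J$ has a unique extension to $\cM$, namely $F'(j_X^*) \theta_{V_X} F(j_X)$.
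The extension is invertible, or unitary, if $\theta$ is.
By uniqueness, equalities between natural transformations in $X$ can be tested on the objects $J(V)$.
In particular, an isomorphism $FJ \cong F'J$ of central functors extends to one $F \cong F'$.

Now let $K \colon \cE_\cM \to \cM'$ be central.
Sending $X$ to the range of the projection $K(j_X j_X^*)$ gives a $*$-functor $F$ with $FJ$ unitarily isomorphic to $K$, so we may assume that $K = FJ$ as $*$-functors.
Put
\[
  F_0 = K_0, \qquad F^r_{J(V),U} = K^r_{V,U}, \qquad F^\ell_{U,J(V)} = F(\sigma_U^* \otimes \id_V) K^\ell_{U,V},
\]
and extend $F^r$ and $F^\ell$ to all $X$ as above.
On the objects $J(V)$, the axioms for $F$ reduce to those for $K$ once the factors coming from $\sigma$ are cancelled.
Hence they hold everywhere, and $FJ = K$ as central functors.
\end{proof}

\section{Duality for Yetter--Drinfeld \texorpdfstring{C$^*$}{C*}-algebras}\label{sec:duality}

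We now take $\cC = \Rep(G)$ and prove~\cite[Theorem~4.2]{HY25}.

\begin{theorem}[Hataishi--Yamashita]\label{thm:main}
There is an equivalence of categories
\[
  \cCB(\Rep(G)) \to \YD(G), \qquad \cM \mapsto B_\cM.
\]
Two central functors $\cM \to \cM'$ give the same homomorphism $B_\cM \to B_{\cM'}$ precisely when they are isomorphic as central functors.
\end{theorem}

Fix a unital $G$-C$^*$-algebra $(B, \alpha)$.
For $U \in \Rep(G)$, identify $C(G) \otimes \End(H_U) \otimes B$ with the matrices over $C(G) \otimes B$, and put
\[
  B_U = \End(H_U) \otimes B, \qquad \alpha_U(b) = U^* \alpha(b) U \quad (b \in B_U).
\]
This is the usual $G$-C$^*$-algebra of endomorphisms of the equivariant Hilbert module $H_U \otimes B$.
Its regular subalgebra is $\cB_U = \End(H_U) \otimes \cB$.

\subsection{From Yetter--Drinfeld structures to homomorphisms}

\begin{lemma}\label{lem:dictionary}
The formula $\pi_U(a)_{ij} = u_{ij} \rhd a$ is a bijection between Yetter--Drinfeld structures on $B$ and families of unital equivariant $*$-homomorphisms $\pi_U \colon \cB \to \cB_U$ satisfying
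\begin{gather}
  s \pi_U(a) = \pi_{U'}(a) s \quad \text{for all intertwiners } s \colon U \to U', \label{eq:P1} \\
  \pi_\un(a) = a, \qquad \pi_{UV}(a)_{ik,jl} = \pi_U(\pi_V(a)_{kl})_{ij}. \label{eq:P2}
\end{gather}
\end{lemma}

\begin{proof}
By~\eqref{eq:PW}, the formula matches bilinear maps $\rhd$ with families of linear maps $\pi_U$ satisfying~\eqref{eq:P1}.
The axioms for $\rhd$ are linear in $x$ and $y$, so we may take $x = u_{ij}$ and $y = v_{kl}$.
Then~\eqref{eq:YD1} is~\eqref{eq:P2}.
Since $S(u_{ij})^* = u_{ji}$, the identities~\eqref{eq:YD2} read
\[
  \pi_U(1)_{ij} = \delta_{ij} 1, \qquad \pi_U(ab)_{ij} = \sum_k \pi_U(a)_{ik} \pi_U(b)_{kj}, \qquad \pi_U(a^*)_{ij} = (\pi_U(a)_{ji})^*.
\]
They say that $\pi_U$ is a unital $*$-homomorphism.
Finally, \eqref{eq:YD3} reads
\[
  \alpha(\pi_U(a)_{ij}) = \sum_{k,l} u_{ik} a_{(1)} u_{jl}^* \otimes \pi_U(a_{(2)})_{kl},
\]
that is, $U^* \alpha(\pi_U(a)) U = (\id \otimes \pi_U) \alpha(a)$.
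This says that $\pi_U$ is equivariant.
\end{proof}

\subsection{From homomorphisms to left structures}

We view a matrix $T$ over $B_U$ as a block matrix over $B$, with $T_{ik,jl} = (T_{kl})_{ij}$.

\begin{lemma}\label{lem:shift}
Under this identification, $\cE_{B_U} = (\cE_B)^U$ as framed categories.
\end{lemma}

\begin{proof}
Let the subscript $1$ refer to the leg $H_U$, and $2$ to the leg $H_V$ or $H_W$.
By~\eqref{eq:EB}, $T$ belongs to $\cE_{B_U}(V, W)$ if and only if $U_1^* \alpha(T) U_1 = W_2 T V_2^*$, that is,
\[
  \alpha(T) = (U_1 W_2) \, T \, (U_1 V_2)^*.
\]
As $U_1 V_2$ and $U_1 W_2$ are the representations $UV$ and $UW$, this is the condition defining $\cE_B(UV, UW)$.
Products, adjoints and $T \otimes s$ are the same on both sides.
\end{proof}

\begin{proposition}\label{prop:key}
The formula
\begin{equation}\label{eq:key}
  \Sigma_U(T)_{ik,jl} = u_{ij} \rhd T_{kl}
\end{equation}
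is a bijection between Yetter--Drinfeld structures on $B$ and left structures on $\cE_B$.
For $B, B' \in \YD(G)$, a unital $G$-equivariant $*$-homomorphism $f \colon \cB \to \cB'$ is $\cO(G)$-linear if and only if $f_\#$ commutes with the left structures.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:shift} and~\ref{lem:morphisms}, the strict functors $\Sigma_U \colon \cE_B \to (\cE_B)^U$ are exactly the functors $(\pi_U)_\#$, for uniquely determined unital equivariant $*$-homomorphisms $\pi_U \colon \cB \to \cB_U$.
Written entrywise, \eqref{eq:L1} and~\eqref{eq:L2} are~\eqref{eq:P1} and~\eqref{eq:P2} with $a$ an entry of $T$.
Such entries span $\cB$, so Lemma~\ref{lem:dictionary} gives the first claim.

Likewise, $f_\# \Sigma_U(T) = \Sigma'_U f_\#(T)$ means $f(u_{ij} \rhd T_{kl}) = u_{ij} \rhd f(T_{kl})$ for all indices, which gives the second claim.
\end{proof}

\subsection{Duality}

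\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the functor $\YD(G) \to \cL(\Rep(G))$ given by $B \mapsto (\cE_B, \Sigma)$ and $f \mapsto f_\#$.
It is fully faithful by Lemma~\ref{lem:morphisms} and the second claim of Proposition~\ref{prop:key}.
It is essentially surjective, because every framed category is isomorphic to some $\cE_B$ by Theorem~\ref{thm:G-duality}, and every left structure on $\cE_B$ comes from a Yetter--Drinfeld structure by Proposition~\ref{prop:key}.
With Proposition~\ref{prop:trivialization}, we obtain equivalences
\[
  \cCB(\Rep(G)) \longrightarrow \cL(\Rep(G)) \longleftarrow \YD(G).
\]
The resulting equivalence sends $\cM$ to $B_\cM$ with the structure~\eqref{eq:key}.
It sends a central functor $F$ to the homomorphism $f_F$ determined by $(f_F)_\# = \Phi_F$.
Hence $f_F = f_{F'}$ if and only if $\Phi_F = \Phi_{F'}$, which by Proposition~\ref{prop:trivialization} holds if and only if $F \cong F'$.
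\end{proof}

\begin{remark}
This is the same equivalence as in~\cite{HY25}.
The underlying $G$-C$^*$-algebra $B_\cM$ is the same.
By~\eqref{eq:eta}, $f_F$ is induced by the maps $T \mapsto (F_0^* \otimes \id_V)(F^r_{m,V})^* F(T) F_0$ on $\cM(m, mV)$, as in~\cite[Section~4.4]{HY25}.
For $T \in \cM(m, mV)$, the element $u_{ij} \rhd T_k$ is defined in~\cite[Section~4.2]{HY25} as the coefficient of the column $(\Sigma_U(T) \otimes \id_{\bar U}) \bar R_U$ along $e_i \otimes e_k \otimes \overline{\rho^{-1/2} e_j}$.
Here $\rho$ is given by the Woronowicz character $f_1$, and $\bar R_U(1) = \sum_l \rho^{1/2} e_l \otimes \bar e_l$.
The powers of $\rho$ cancel, leaving $\Sigma_U(T)_{ik,j}$, in agreement with~\eqref{eq:key}.
\end{remark}

\end{document}
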